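\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\title{Generic links are satellites of all small knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\crn{\operatorname{cr}}
\newcommand\card{\operatorname{card}}
\newcommand\sm{\setminus}
\newcommand\dd{\partial}
\newcommand\PP{\mathcal P}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{abstract}
Let $\lambda$ be the exponential growth rate of the number of prime non-split links. We prove that, for every nontrivial knot $K$ and every $n$, the satellites of $K$ make up a proportion at least $1-2\exp(-cn/\lambda^{4\crn(K)})$ of the prime non-split links with at most $n$ crossings, where $c>0$ is an absolute constant. Thus almost every such link is a satellite of all nontrivial knots with at most $\frac1{10}\log n$ crossings at once. The estimate extends to companions with several components. In that form it is optimal up to the value of $c$, and it gives a sharp threshold at $\log_\lambda n$.
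\end{abstract}

\maketitle

\section{Introduction}

Hyperbolic knots fill nearly all of the existing tables \cite{HTW98}, and this was long expected to persist as the crossing number grows \cite{Ad94}. Malyutin \cite{Mal18,Mal19} saw that a satellite structure can be created in a small part of a diagram at a bounded cost, and he used this to refute the expectation for links. Let $\PP_n$ be the set of prime non-split links with at most $n$ crossings, let $P_n=\card\PP_n$, and let $S_n(K)$ count the satellites of a nontrivial knot $K$ in $\PP_n$. The main theorem of \cite{Mal19} states that
$$
\limsup_{n\to\infty}\frac{S_n(K)}{P_n}>\frac1{1+(10.4)^{6\crn(K)}}
$$
for prime $K$, and gives the exponent $6(4\crn(K)+1)$ for composite $K$. Belousov and Malyutin \cite{BM19} proved bounds of the same form for the proportion among prime knots, and conjectured that this proportion tends to $1$.

We study how $S_n(K)/P_n$ depends on $K$ and $n$ together. The answer is expressed through
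$$
\lambda=\limsup_{n\to\infty}\sqrt[n]{P_n},
$$
which satisfies $6.14<\lambda<10.4$ by \cite{STh98,St04}. It is natural to allow companions with several components.

\begin{definition}[Companions and their weights]
A \emph{companion} is a pair $(J,K)$, where $J$ is either a nontrivial knot or a prime non-split link other than the Hopf link, and $K$ is a component of $J$. A \emph{satellite} of $(J,K)$ is obtained from $J$ by replacing $K$ with a link that lies in a tubular neighborhood of $K$ and meets all of its meridional disks. We write $S_n(J,K)$ for the number of such satellites in $\PP_n$. The \emph{weight} $\omega(J,K)$ is the least number of crossings in a diagram obtained from a diagram of $J$ by drawing two parallel strands in place of $K$.
\end{definition}

For a knot $K$ we have $S_n(K,K)=S_n(K)$ and $\omega(K,K)=4\crn(K)$.

\begin{thm}\label{T1}
There is an absolute constant $c>0$ such that, for every companion $(J,K)$ and every $n\ge2$,
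$$
\frac{S_n(J,K)}{P_n}~\ge~1-2\exp\Bigl(-\frac{cn}{\lambda^{\omega(J,K)}}\Bigr).
$$
In particular, for every nontrivial knot $K$, prime or composite,
$$
\frac{S_n(K)}{P_n}~\ge~1-2\exp\Bigl(-\frac{cn}{\lambda^{4\crn(K)}}\Bigr).
$$
\end{thm}

Taking $K$ to be the trefoil shows that the proportion of hyperbolic links in $\PP_n$ is exponentially small. The quantity $n/\lambda^\omega$ in Theorem~\ref{T1} has the best possible order, both when it is close to $1$ and when it tends to infinity. Let $J_t$ be obtained from the Hopf link by taking $2$ untwisted parallel copies of one component and $t+1$ of the other, and let $K_t$ be one of the latter copies.

\begin{thm}\label{T2}
There is an absolute constant $C$ with the following properties.
\begin{itemize}
\item[\rm(i)] For $t\ge3$, the companion $(J,K)=(J_t,K_t)$ has weight $\omega=4t+8$ and satisfies
\begin{gather}
\frac{S_n(J,K)}{P_n}\le\frac{Cn}{\lambda^\omega}\qquad\text{whenever }n^2\ge\lambda^\omega,\label{eq:sharp1}\\
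\limsup_{n\to\infty}\Bigl(1-\frac{S_n(J,K)}{P_n}\Bigr)^{1/n}\ge\exp\Bigl(-\frac C{\lambda^\omega}\Bigr).\label{eq:sharp2}
\end{gather}
\item[\rm(ii)] Every prime non-split link with at least two components can be extended by three components to a companion satisfying \eqref{eq:sharp1}.
\end{itemize}
\end{thm}

\begin{cor}\label{Cor}
Let $m(L)$ be the largest integer $m$ such that $L$ is a satellite of every companion of weight at most $m$. Then the proportion of links $L\in\PP_n$ with
$$
|m(L)-\log_\lambda n|\le2\log_\lambda\log n
$$
tends to $1$. In particular, almost every link in $\PP_n$ is a satellite of all nontrivial knots with at most $\frac1{10}\log n$ crossings.
\end{cor}

\begin{remark}
The order $\log n$ is also best possible for knot companions alone. A link in $\PP_n$ has $O(n)$ JSJ pieces, so it is a satellite of $O(n)$ hyperbolic knots, while the number of hyperbolic two-bridge knots with at most $m$ crossings has order $2^m$ \cite{ES87}. We do not prove \eqref{eq:sharp1} when $J$ is a knot.
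\end{remark}

\begin{remark}
As in \cite{Mal19}, proportions are taken among links. Our constructions add components, so they do not address the conjecture of \cite{BM19} on proportions among knots.
\end{remark}

Section~\ref{s:idea} reduces Theorem~\ref{T1} to three propositions that do not mention the companion. Sections~\ref{s:twins} and~\ref{s:ladders} supply the topological tools, Sections~\ref{s:growth}--\ref{s:ratio} prove the propositions, and Section~\ref{s:sharp} proves Theorem~\ref{T2} and Corollary~\ref{Cor}.

Links are unoriented and are counted up to homeomorphism of pairs $(S^3,L)$. From now on, \emph{prime} means prime, non-split and different from the unknot. The letters $C$, $c$ and $a$ denote positive absolute constants that may change from line to line. Logarithms without a base are natural. We often use that a link in $\PP_n$ has at most $n$ components.

\section{The idea of the proof of Theorem~\ref{T1}}\label{s:idea}

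We insert the companion at many places of a link that is not yet its satellite, and count the results. This is the scheme of pattern theorems \cite{Ke63,BGR92}, applied to local satellites like those of \cite{Mal18,Mal19}. Chapman \cite{Ch18} carried the scheme out for alternating knot types, where the flyping theorem is available. In our setting two things must be supplied. We need linearly many places that are topologically distinguishable. Also, to obtain the exact dependence on the weight, we need to know $P_{n+m}/P_n$ up to a bounded factor.

\begin{definition}[Locally trivial and tight pairs]
Let $M\subset S^3$ be a compact $3$-manifold and $\tau\subset M$ a proper $1$-submanifold. The points where a surface meets $\tau$ transversely are its \emph{punctures}. A sphere in $M$ with $0$ or $2$ punctures is \emph{trivial} if it bounds a ball in $M$ that meets $\tau$ in nothing or in an unknotted arc. We call such a ball trivial too. The pair $(M,\tau)$ is \emph{locally trivial} if all spheres with $0$ or $2$ punctures are trivial. It is \emph{tight} if, in addition, the boundary of each proper disk with at most one puncture bounds a disk in $\dd M$ with at most one puncture.
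\end{definition}

These conditions say that the orbifold with cone angle $\pi$ along $\tau$ is irreducible and has incompressible boundary. A link $L$ other than the unknot is prime exactly when $(S^3,L)$ is locally trivial. By the usual innermost disk argument, gluing tight pairs along boundary components gives a tight pair. The exterior of a nontrivial knot is tight, and so is a solid torus with two or more parallel copies of its core.

\begin{lem}\label{l:prime}
Let $L$ be a prime link.
\begin{itemize}
\item[\rm(i)] If $L$ is not the Hopf link, then removing open tubular neighborhoods of some components leaves a tight pair. Hence replacing these neighborhoods with tight solid tori gives a prime link.
\item[\rm(ii)] Adding unknotted components, each of which has nonzero linking numbers with two distinct components of $L$, gives a prime link.
\end{itemize}
\end{lem}

Two components of $L$ are \emph{equivalent} if a homeomorphism of $(S^3,L)$ takes one to the other.

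\begin{prop}\label{p:growth}
For all $n\ge2$ we have $\lambda^ne^{-C\sqrt n}\le P_n\le Cn\lambda^n$.
\end{prop}

\begin{prop}\label{p:rich}
There is $\delta>0$ such that all but at most $Ce^{-cn}P_n$ links in $\PP_n$ have at least $\delta n$ pairwise inequivalent components.
\end{prop}

\begin{prop}\label{p:ratio}
For $n\ge2$ and $0\le m\le3\log_\lambda n$ we have $c\lambda^m\le P_{n+m}/P_n\le C\lambda^m$.
\end{prop}

We postpone the proofs of the lemma and the propositions, and derive the theorem.

\begin{definition}[Rich links and their sites]\label{d:sites}
A link in $\PP_n$ is \emph{rich} if it has at least $\delta n$ pairwise inequivalent components. Fix a minimal diagram of each rich link. Fewer than $\delta n/2$ components pass through crossings more than $4/\delta$ times. Among the others we fix $\lceil\delta n/2\rceil$ pairwise inequivalent ones and call them \emph{sites}. To \emph{clone} a component is to add a parallel copy having linking number zero with it. To \emph{prepare} a site is to clone it and then add a \emph{ring}, that is, a small circle with four crossings that encircles the site and its clone.
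\end{definition}

Preparing $j$ sites adds $O(j)$ crossings. For large $n$ the result is prime, by Lemma~\ref{l:prime}.

\begin{proof}[Proof of Theorem~{\rm\ref{T1}}]
Put $\omega=\omega(J,K)$ and take a diagram of $J$ realizing $\omega$. Let $\beta$ be the closure of the braid $\sigma_1\sigma_2^{-1}$ in a solid torus $U$. This braid is pseudo-Anosov, so the exterior of $\beta$ in $U$ is hyperbolic. Inside a small ball in $U$, form the connected sum of $\beta$ with $J$ along $K$. Then replace the component $\beta\sharp K$ with two blackboard parallel copies, and call the resulting link $Q\subset U$.

The pair $(U,Q)$ is glued along tori from four tight pairs: the exterior of $\beta$, the product of a pair of pants with a circle, the exterior of $K$ with $J\sm K$ inside it, and a solid torus with two parallel cores. So $(U,Q)$ is tight. A \emph{copy} of $Q$ in a link $L$ is a sublink $W\cap L$, where $W\subset S^3$ is a solid torus and $(W,W\cap L)\cong(U,Q)$.

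\begin{claim}\label{c:sat}
A link containing a copy of $Q$ is a satellite of $(J,K)$.
\end{claim}

Let $B\subset W$ be the small ball. Before the doubling, $B$ contains $J\sm K$ and an arc of $K$. Let $V$ be the union of a tube about this arc with the closure of $S^3\sm B$. Then $V$ is a solid torus, and its core together with $J\sm K$ is the link $J$. The rest of the given link lies in $V$, and each of the two parallel components has winding number one in $V$. The claim follows.

\begin{claim}\label{c:disj}
In a prime link with more than twice as many components as $Q$, distinct copies of $Q$ have no common component.
\end{claim}

Let $W$ and $W'$ define two copies. Their boundaries are incompressible in the link exterior, because $(U,Q)$ is tight and the link is non-split. Each of them is adjacent to a hyperbolic piece, so both are JSJ tori, and we can make them disjoint. We cannot have $W\cup W'=S^3$, since there are too many components. So $W$ and $W'$ are disjoint or nested. If they are nested, the copies coincide, because they have equally many components. This proves the claim.

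Let $j=\lfloor c_1n\lambda^{-\omega}\rfloor$, where $c_1$ is a small absolute constant, and suppose that $j\ge1$. Then $n$ is large and $\omega\le\log_\lambda n$. Let $M$ be the number of rich links in $\PP_n$ that contain no copy of $Q$. In such a link $L$, prepare any $j$ sites and replace a neighborhood of each ring with $(U,Q)$. The resulting link $L'$ is prime by Lemma~\ref{l:prime}, and $\crn(L')\le n+j(\omega+a)$.

Since $Q$ has at most $\omega+1$ components, Claim~\ref{c:disj} applies to $L'$. A copy of $Q$ in $L'$ made of components of $L$ would be a copy in $L$. So each copy in $L'$ either is one of the inserted copies or contains a clone, and there are at most $2j$ copies in all. Hence there are at most $4^j$ ways to say which copies were inserted.

Once this is known, we find each chosen site and its clone: they are the two outside components having nonzero linking number with a component of the inserted copy. Deleting the inserted copies and either member of each such pair recovers $L$ with its chosen sites, up to homeomorphism. The sites are pairwise inequivalent, so their choice is recovered too. By Proposition~\ref{p:ratio},
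$$
M\Bigl(\frac{\delta n}{2j}\Bigr)^j\le M\binom{\lceil\delta n/2\rceil}j\le4^jP_{n+j(\omega+a)}\le(C\lambda^\omega)^jP_n.
$$
For small $c_1$ this gives $M\le e^{-j}P_n$, which is also true when $j=0$. By Claim~\ref{c:sat} and Proposition~\ref{p:rich},
$$
1-\frac{S_n(J,K)}{P_n}\le e^{-j}+Ce^{-cn}\le C'\exp(-c'n\lambda^{-\omega}).
$$
The left side is at most $1$, so we may raise the right side to a small positive power. This replaces $C'$ with $2$.
\end{proof}

\section{Auxiliary lemmas on primeness and twins}\label{s:twins}

\begin{proof}[Proof of Lemma~{\rm\ref{l:prime}}]
(i) A trivial ball contains no closed component, so the remaining pair is locally trivial. Suppose that the torus around a removed component has a compressing disk with at most one puncture. The removed solid torus together with a neighborhood of this disk is a ball. It contains a closed component and its boundary has at most two punctures. So the complementary ball is trivial, and $L$ is the unknot or the Hopf link.

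(ii) Take a sphere with at most two punctures for the new link. If it meets $L$, then one side meets $L$ in an unknotted arc, and the linking numbers keep the added components out of that side. If it misses $L$, then one side misses $L$. That side contains no whole added component, and so contains at most an arc of an unknotted circle. Such an arc is unknotted.
\end{proof}

\begin{definition}[Twins]
Two components of a link are \emph{twins} if they have linking number zero and cobound an embedded annulus whose interior misses the link.
\end{definition}

Twins have the same linking number, up to sign, with any third component. They are exchanged by a homeomorphism supported near the annulus.

\begin{lem}\label{l:twins}
Let $L$ be a prime link.
\begin{itemize}
\item[\rm(i)] Being equal or twins is an equivalence relation on the components.
\item[\rm(ii)] Suppose that a component $A$ has at least two twins. Then $L\sm A$ is prime and $\crn(L\sm A)\le\crn(L)-4$. The twin relation of $L\sm A$ is the restriction of that of $L$, and $L$ is recovered by cloning any twin of $A$.
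\end{itemize}
\end{lem}

\begin{proof}
(i) Take annuli in the exterior from $A_1$ to $A_2$ and from $A_2$ to $A_3$. Their boundaries are longitudes, which we make disjoint. The annuli are incompressible, so we may assume that all intersection circles are essential in both. Follow the second annulus from $A_3$ to the first intersection circle, and continue along the first annulus to $A_1$. If there is no intersection, join the two annuli along the torus around $A_2$.

(ii) The last assertion is clear. An annulus between twins of $L\sm A$ survives the cloning, since the clone can be placed on the side away from it. Suppose that $L\sm A$ has a nontrivial sphere with at most two punctures. This sphere misses some twin of $A$, and cloning that twin gives a nontrivial sphere for $L$. So $L\sm A$ is prime.

Suppose that in some diagram $A$ crosses the other components at most twice. If $A$ passes only over or only under them, then $L$ is split. Otherwise lift $A$, together with the short arc passing over it, above the rest of the diagram. This gives a sphere with two punctures that separates $A$ from a third component. Both cases contradict primeness. The number of these crossings is even, so it is at least four.
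\end{proof}

We call the equivalence classes in (i) \emph{twin classes}. For $t\ge3$, a twin class is \emph{$t$-large} if it has at least $t$ members. We use the following notation:
\begin{itemize}
\item[] $f_t(L)$ is the largest number of disjoint $t$-element sets of mutual twins;
\item[] $k_t(L)$ is the number of $t$-large classes up to homeomorphisms of $(S^3,L)$.
\end{itemize}
Thus $k_t(L)\le f_t(L)$, and $L$ has at least $k_t(L)$ pairwise inequivalent components.

\section{An auxiliary lemma on ladders}\label{s:ladders}

In this section we record a sphere with $p$ punctures in the type of a link, at a cost of $O(p)$ crossings.

Let $g$ be the quotient of the figure-eight knot exterior by a strong inversion. It is a two-string tangle in a ball, and its orbifold is hyperbolic. We fix a diagram of $g$ in which the strings join opposite endpoints. The tangle $g$ is tight, so neither string is parallel to the boundary. The strings are not parallel to each other either, for then the double branched cover would be the exterior of a trivial or composite knot. By Mostow rigidity, the homeomorphisms of $g$ induce only finitely many mapping classes of its four-punctured boundary.

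By Bonahon and Siebenmann \cite{BS87} (see also \cite[Chapter~3]{BMP03}), the orbifold of a prime link has a minimal splitting along incompressible tori and four-punctured spheres into Seifert fibered and atoroidal pieces, unique up to isotopy. We use two standard consequences. Disjoint hyperbolic suborbifolds with incompressible boundary are, after an isotopy, pieces of this splitting. An incompressible torus can be isotoped off such pieces.

\begin{definition}[Ladders]
Let $D\subset S^2$ be a diagram of a link $L$, where $L$ lies in $S^2$ except near the crossings. Let $\gamma_1,\dots,\gamma_j$ be disjoint circles in $S^2$, each meeting $D$ transversely in at least $4$ and at most $p$ points. Extend them to disjoint spheres $\Sigma(\gamma_i)$ with equators $\gamma_i$, whose open upper and lower hemispheres miss $L$ and $S^2$.

Add to $D$ each circle $\gamma_i$ and a close parallel copy of it, and put the tangle $g$ in a small \emph{vertex ball} at every new double point. Call the resulting link $L^*$. The two circles become two components of $L^*$, the \emph{rails}. The $i$th \emph{ladder} consists of its vertex balls and its \emph{edges}, which are the arcs of the rails between the vertex balls and the short arcs of $L$ between the two rails. These short arcs cut the strip between the rails into \emph{squares}. The squares are disks whose interiors miss $L^*$, and each edge lies on the boundary of a square.
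\end{definition}

We regard $\Sigma(\gamma_i)$ as \emph{marked} by its equator, its upper hemisphere, the side containing the second rail, and a numbering of its punctures in cyclic order.

\begin{lem}\label{l:ladder}
Suppose that $j\ge1$ and that the spheres $\Sigma(\gamma_i)$ cut $(S^3,L)$ into locally trivial pairs.
\begin{itemize}
\item[\rm(i)] The link $L^*$ is prime, and its diagram has at most $Cpj$ more crossings than $D$.
\item[\rm(ii)] Two twins of $L^*$ that miss the vertex balls cobound an annulus that misses the spheres $\Sigma(\gamma_i)$ and whose interior misses $L$.
\item[\rm(iii)] Given $L^*$ and one rail of each ladder, there are at most $C^{pj}$ possibilities, up to homeomorphism, for $(S^3,L)$ with its marked spheres.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $E$ be the complement of the open vertex balls. We first show that each sphere $S\subset E$ with at most two punctures is trivial.

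Suppose that $S$ misses the edges. It meets the hemispheres in circles. Surgery along an innermost disk in a hemisphere gives two spheres, each with $0$ or $2$ punctures, and $S$ is trivial if both of them are. So we may assume that $S$ misses all $\Sigma(\gamma_i)$. By hypothesis, it then bounds a ball that is trivial for $L$ and misses these spheres. Each ladder is connected, misses $S$ and meets its own sphere, so it lies outside that ball. Hence $S$ is trivial in $E$.

Suppose that $S$ meets an edge $e$. The graph of the ladder is a prism, which cannot be disconnected by removing two edges. So both punctures lie on $e$. Then $S$ meets a square adjacent to $e$ in one arc and some circles, and we remove the circles as before. Sliding $S$ across the disk that the arc cuts from the square gives an unpunctured sphere. This sphere is trivial by the first case, and therefore so is $S$.

Next, a compressing disk in $E$ for the boundary of a vertex ball has no punctures, by parity. With the two halves of that boundary it forms two spheres with two punctures each. Both bound trivial balls in $E$, which leaves no room for the other vertex balls. Thus $(E,E\cap L^*)$ is tight. Gluing in the copies of $g$ shows that $L^*$ is prime and that the vertex balls are pieces of its Bonahon--Siebenmann splitting. The bound on crossings is clear.

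(ii) Let $W$ be a solid torus neighborhood of an annulus between the twins. The torus $\dd W$ is incompressible in the orbifold. Indeed, $(W,W\cap L^*)$ is tight, and a compression on the outside would show, as in Lemma~\ref{l:prime}(i), that $L^*$ has at most three components. But $L^*$ has two rails besides the twins.

So we can isotope $\dd W$ off the vertex balls. Then $W$ misses them, since it contains only the two twins. The annulus now meets the hemispheres in circles. These are inessential in the annulus because $L^*$ is non-split, and we remove them by innermost disk exchanges.

(iii) We claim that no further piece $B\cong g$ of the splitting meets an edge. Otherwise take a square $\Delta$ adjacent to that edge. Since $\dd B$ is incompressible, disk exchanges remove the circles of $\Delta\cap\dd B$. A component of $\Delta\cap B$ is then a disk whose boundary contains one or both strings of $B$. So a string of $g$ is parallel to the boundary or to the other string, which is impossible.

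Thus the pieces homeomorphic to $g$, joined by the arcs of $L^*$, form a $4$-valent graph that is determined by $L^*$ and contains the ladders as subgraphs. Walking in this graph from a given rail, we have at most $C^p$ choices for the vertex balls of its ladder, their numbering, and the isotopy classes of the identifications of their boundaries with $\dd g$. We show that these data determine the rest.

Replacing each $g$ with a flat cross recovers the spatial graph $\Theta$ formed by $L$ and the $2j$ circles. It also recovers the parts of the marked spheres inside the vertex balls. Suppose that two systems of spheres fit these data. Along an edge $e\subset\gamma_i$, they differ by some number of full twists. Push $\gamma_i$ into the upper hemisphere of either system. The push-off bounds a disk missing $\Theta$, so it has linking number zero with the cycle of $\Theta$ around the square adjacent to $e$. This cycle contains no other edge of $\gamma_i$, so the number of twists along $e$ is zero.

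Hence, after an isotopy, the two systems agree near the equators. What remains of them are two systems of disjoint disks with the same boundaries in the irreducible manifold $E\sm L^*$. Such systems are isotopic.
\end{proof}

\section{Proof of Proposition~\ref{p:growth}}\label{s:growth}

\subsection{Cutting diagrams}

The next lemma adapts the recursive use of planar separators in \cite{Fr87}.

\begin{lem}\label{l:cut}
Let $D$ be a connected diagram with at least one and at most $n$ crossings.
\begin{itemize}
\item[\rm(i)] Some circle meets $D$ in $O(\sqrt n)$ points and has at most $2n/3+O(\sqrt n)$ crossings on each side.
\item[\rm(ii)] For $C\le s\le n$ there are $O(n/s)$ disjoint circles, meeting $D$ in $O(n/\sqrt s)$ points in total, such that each complementary region contains at most $s$ crossings.
\end{itemize}
\end{lem}

\begin{proof}
Miller's theorem \cite{Mi86} says that a triangulated sphere with $v$ weighted vertices has a simple cycle of length $O(\sqrt v)$ with at most two thirds of the weight strictly on each side.

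For a connected subsurface $F\subset S^2$, let $w=w(F)$ be the total number of crossings in $F$, points of $D\cap\dd F$, and components of $\dd F$. Triangulate $F$ with $O(w)$ vertices so that $D\cap F$ is a subcomplex, and cone off the boundary circles. Put unit weights on the crossings, the points of $D\cap\dd F$, and the cone points. Perturb Miller's cycle so that it enters a cone only if it passed through the apex, and then in a single arc. It meets $D\cap F$ in $O(\sqrt w)$ points and cuts $F$ into two connected surfaces, whose weights satisfy
$$
w_1,w_2\le\tfrac23w+O(\sqrt w),\qquad w_1+w_2=w+O(\sqrt w).
$$
The total number of boundary circles grows by at most two. The case $F=S^2$ gives (i).

For (ii), we may assume that $D$ has more than $s$ crossings. Keep cutting the pieces of weight greater than $s$. At each cut $w/4\le w_i\le3w/4$ and $\sqrt{w_1}+\sqrt{w_2}\ge1.3\sqrt w$. Let $X$ be the sum of $\sqrt w$ over all pieces that were cut. The final pieces have weight at least $s/4$ each and at most $n+CX$ together. Telescoping gives
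$$
0.3X\le\sum_{\text{final}}\sqrt w\le\frac{2(n+CX)}{\sqrt s}.
$$
So $X=O(n/\sqrt s)$, and there are $O(n/s)$ final pieces. Their boundary circles, pushed slightly inwards, are as required.
\end{proof}

In a minimal diagram of a prime link, a circle with crossings on both sides meets the diagram in at least four points. However, the tangles on its sides are not known to be locally trivial. We handle this with two devices, adapted from the soluble crossings of \cite{BM19} and from the count of non-regular knots in \cite{Mal19}.

\begin{definition}[Soluble balls and exceptional links]
Let $L$ be prime. A ball is \emph{soluble} if it lies in a ball that meets $L$ in an unknotted arc. The link $L$ is \emph{$n$-exceptional} if it is a prime factor of a link, possibly split, with at most $0.68n$ crossings.
\end{definition}

\begin{lem}\label{l:exc}
{\rm(i)} Suppose that a circle $\gamma$ meets a diagram of a prime link $L$ and that the tangle on one side of $\Sigma(\gamma)$ is not locally trivial. Then the other side is soluble. If the first side has at most $0.68n$ crossings, then $L$ is $n$-exceptional.

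{\rm(ii)} There are $O(6^n)$ links that are $n$-exceptional.
\end{lem}

\begin{proof}
(i) The first side contains a nontrivial ball whose boundary has at most two punctures. Since $L$ is prime, the complementary ball is trivial. It contains the other side, so it meets $L$ in an unknotted arc. Hence $L$ is a factor of every closure of the first tangle.

(ii) Cut a diagram with at most $0.68n$ crossings into prime diagrams. By unique factorization \cite{Ha58}, each prime factor of the link is a factor of one of them. There are $O(13.5^m)$ prime diagrams with at most $m$ crossings, by the count of nonseparable maps in \cite{Tu63}, and each has $O(m)$ prime factors. Finally, $13.5^{0.68}<5.9$.
\end{proof}

\subsection{The upper bound}

A minimal diagram of a prime link has a crossing whose small surrounding ball is not soluble. Otherwise all Wirtinger generators would coincide and the link group would be cyclic (this is the argument of \cite[Lemma~1]{BM19}). By Lemma~\ref{l:exc}, the tangle outside this ball is locally trivial.

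Given links in $\PP_n$ and $\PP_m$, glue two such tangles along their boundaries and put a ladder on the common circle. By Lemma~\ref{l:ladder}, the result is prime and determines the two links up to $O(n+m)$ possibilities. Thus
\begin{equation}\label{eq:super}
P_nP_m\le C(n+m)P_{n+m+a}.
\end{equation}
With these constants, the numbers $R_n=P_{n-a}/(4Cn)$ satisfy $R_{2n}\ge R_n^2$. Iterating gives $R_n\le\lambda^n$, which is the required upper bound.

\subsection{The lower bound}

The following lemma will also be used in the next section.

\begin{lem}\label{l:prop}
There are absolute constants $\kappa$ and $N_0$ with the following property. Let $Z_n$ be either $P_n$ or $\sum_{L\in\PP_n}2^{-f_t(L)}$ for some $t\ge3$. Let $N\ge N_0$ and $0<\eta\le1/100$. If the inequality
$$
Z_n\le\lambda^n\exp(-\eta n-\kappa\sqrt n)
$$
holds for $N/4\le n\le N$, then it holds for all $n\ge N/4$.
\end{lem}

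\begin{proof}
Let $n$ be large and let $L\in\PP_n$ not be $n$-exceptional. In particular, $\crn(L)>0.68n$. Cut a minimal diagram by Lemma~\ref{l:cut}(i). Both sides contain crossings, and both tangles are locally trivial by Lemma~\ref{l:exc}. Close each tangle with arcs without crossings, and put a ladder on its boundary circle.

By Lemma~\ref{l:ladder}, we obtain prime links $L_1$ and $L_2$, and each pair $(L_1,L_2)$ arises from at most $e^{C\sqrt n}$ links $L$. Only $O(\sqrt n)$ components of $L_i$ meet the vertex balls, so Lemma~\ref{l:ladder}(ii) gives
$$
f_t(L)\ge f_t(L_1)+f_t(L_2)-C\sqrt n.
$$
For either choice of $Z_n$, we conclude that
$$
Z_n\le C6^n+e^{C\sqrt n}\sum Z_{n_1}Z_{n_2},
$$
where the sum is over $n/4\le n_1,n_2\le3n/4$ with $n\le n_1+n_2\le n+C\sqrt n$. The constants do not depend on $t$.

We now use induction on $n>N$. Since $\sqrt{n_1}+\sqrt{n_2}\ge1.3\sqrt n$, the second term is at most $\lambda^n\exp(C'\sqrt n-\eta n-1.3\kappa\sqrt n)$. For large $\kappa$ this is at most half of the required bound. So is the first term if $N_0$ is large, because $\log(\lambda/6)>1/50$.
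\end{proof}

Put $\Delta_n=n\log\lambda-\log P_n$. For every $N\ge N_0$, some $m\in[N/4,N]$ has $\Delta_m\le\kappa\sqrt m$. Otherwise Lemma~\ref{l:prop} would apply to $P_n$ with some $\eta>0$, contrary to the definition of $\lambda$. For large $n$, take such an $m$ with $N=\lfloor n/2\rfloor$. Then \eqref{eq:super} gives
$$
\Delta_n\le\Delta_{n-m-a}+C\sqrt n,\qquad n-m-a\le8n/9.
$$
Summing a geometric series, we obtain $\Delta_n=O(\sqrt n)$. This proves Proposition~\ref{p:growth}.

\section{Proof of Proposition~\ref{p:rich}}\label{s:rich}

We first show that a typical minimal diagram has many short circles that are topologically distinct, because otherwise the link would have too short a description. Ladders on these circles then show that twins are abundant. Finally, we rule out symmetries that identify most of the twin classes.

\subsection{Inequivalent circles}

Let $n$ be large and $s=(\log n)^{3/2}$. For each $L\in\PP_n$ that is not $n$-exceptional, fix a minimal diagram and a family of circles given by Lemma~\ref{l:cut}(ii). Discard the circles that have no crossings on one side. Each region still contains at most $s$ crossings.

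The regions are the vertices of a tree whose edges are the circles. So we can choose a \emph{root} region such that the side of each circle away from the root contains at most $n/2$ crossings. We call this side the inside, and write $B(\gamma)$ for the corresponding ball bounded by $\Sigma(\gamma)$.

Call $\gamma$ \emph{good} if $B(\gamma)$ is not soluble. By Lemma~\ref{l:exc}, both tangles of a good circle are locally trivial. It follows that any set of good circles satisfies the hypothesis of Lemma~\ref{l:ladder}. Indeed, a sphere with at most two punctures that misses their spheres bounds a trivial ball in $(S^3,L)$. If this ball contained some $\Sigma(\gamma)$, its nontrivial complement would lie in one of the two tangles of $\gamma$.

Two good circles are \emph{equivalent} if a homeomorphism of $(S^3,L)$ takes one inner ball to the other and respects the equators and the upper hemispheres.

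\begin{claim}\label{c:circles}
All but $O(6^n)$ links in $\PP_n$ have at least $n/s^{1.1}$ pairwise inequivalent good circles, each meeting the diagram in at most $s^{0.6}=(\log n)^{0.9}$ points.
\end{claim}

\begin{proof}
The $\pi$-orbifold group $G(L)$ is the quotient of the link group by the squares of the meridians. By Boileau and Zimmermann \cite{BZ89}, a prime link with infinite $G(L)$ is determined among prime links by this group. If $G(L)$ is finite, then $L$ is a two-bridge link or a Montesinos link with three rational tangles, by the orbifold theorem and \cite{Du88}. Such links have minimal diagrams of the standard form \cite{LT88}, so $\PP_n$ contains $O(3^n)$ of them. It is therefore enough to show that the non-exceptional links violating the claim have only $e^{o(n)}$ different groups $G(L)$.

Let $L$ be such a link. Only $O(n/s^{1.1})$ circles meet the diagram in more than $s^{0.6}$ points. So the good circles fall into $O(n/s^{1.1})$ equivalence classes. Order all circles so that each comes after those inside it, and call the first circle of each equivalence class its \emph{representative}. Record the following data:
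\begin{itemize}
\item the plane graph formed by all circles and by the parts of the diagram in the root region and in the regions immediately inside the representatives, with its crossing information;
\item the root region, the order of the circles, and which circles are good;
\item for each good circle, its representative and the matching of punctures induced by an equivalence between them.
\end{itemize}
The graph has $O(n/\sqrt s+n/s^{0.1})=o(n)$ edges, and there are at most $C^m$ such plane graphs with $m$ edges. The other data take $O((n/s)\log n)=o(n)$ bits. So there are $e^{o(n)}$ possible records.

We show that the record determines $G(L)$. Let $G(\gamma)$ be the $\pi$-orbifold group of the tangle in $B(\gamma)$. It has distinguished elements, namely the meridians at the punctures, joined to a base point through the upper hemisphere. Going through the circles in order, we construct from the record a quotient $H(\gamma)$ of $G(\gamma)$, with its distinguished elements, through which the map $G(\gamma)\to G(L)$ factors.

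If $\gamma$ is not good, take $H(\gamma)=\mathbb Z/2$, with all meridians equal to the generator. This is the group of a trivial ball containing $B(\gamma)$. If $\gamma$ is good but is not a representative, copy the group of its representative. This is legitimate because an equivalence is a homeomorphism of the whole pair $(S^3,L)$.

If $\gamma$ is a representative, van Kampen's theorem presents $G(\gamma)$ in terms of the recorded region immediately inside $\gamma$ and the groups $G(\gamma')$ of the other boundary circles of that region, joined along the distinguished meridians. Replace each $G(\gamma')$ with $H(\gamma')$. This adds only relations that hold in $G(L)$, and it defines $H(\gamma)$. The same operation in the root region gives $G(L)$ itself.
\end{proof}

\subsection{Twins are abundant}

For a large integer $N$, put
$$
t=\lceil\tfrac1{40}\log_\lambda N\rceil,\qquad j=\lceil N^{0.88}\rceil,\qquad\eta=\tfrac14N^{-0.12}.
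$$

\begin{claim}\label{c:abundant}
If $N$ is large enough, then $\sum_{L\in\PP_n}2^{-f_t(L)}\le\lambda^ne^{-\eta n}$ for all $n\ge N$.
\end{claim}

\begin{proof}
Let $N/4\le n\le N$ and $p=(\log N)^{0.9}$. Let $M$ count the links $L\in\PP_n$ that satisfy the conclusion of Claim~\ref{c:circles} and have $f_t(L)<j$. For each of them, fix a set of circles as in that claim. There are at least $N^{(0.12-o(1))j}$ ways to choose $j$ circles from this set.

Put ladders on the chosen circles, with the second rails on the outside. At one square of each ladder, add $t$ small parallel rings encircling the two rails, with four crossings each. By Lemmas~\ref{l:ladder}(i) and~\ref{l:prime}(ii), the resulting link $L'$ is prime. It has at most $n+j(4t+Cp)$ crossings.

We count the $t$-large classes of $L'$. At most $j$ of them contain rings, and at most $(p+2)j$ contain a component that meets a vertex ball. By Lemma~\ref{l:ladder}(ii), each of the others consists of mutual twins of $L$, so there are fewer than $j$ others. Thus there are at most $2^{(p+4)j}$ ways to say which classes contain the rings.

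A ring has nonzero linking number exactly with the two rails that it encircles. So rings of different ladders lie in different classes, these classes contain no rails, and they identify the rails. Twins can be exchanged by homeomorphisms, so deleting any $t$ members of each of these classes recovers $L^*$ with its rails. Lemma~\ref{l:ladder}(iii) now leaves at most $C^{pj}$ possibilities for $L$ with its marked spheres. These determine the chosen circles, since the fixed circles are pairwise inequivalent.

We have $C^p=N^{o(1)}$ and $\lambda^{4t}=O(N^{0.1})$. Hence Proposition~\ref{p:growth} gives
$$
M\cdot N^{(0.12-o(1))j}\le N^{o(j)}P_{n+j(4t+Cp)}\le\lambda^nN^{(0.1+o(1))j}.
$$
For large $N$ it follows that $M\le\lambda^ne^{-j}$, and so
$$
\sum_{L\in\PP_n}2^{-f_t(L)}\le M+C6^n+2^{-j}P_n\le\lambda^ne^{-j/2}\le\lambda^n\exp(-\eta n-\kappa\sqrt n).
$$
Lemma~\ref{l:prop} extends this inequality to all larger $n$.
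\end{proof}

\subsection{Symmetries}

In the next lemma $t$ is arbitrary.

\begin{lem}\label{l:count}
For all $t\ge3$, $n\ge2$ and $b>0$ we have
\begin{itemize}
\item[\rm(i)] $\sum_{L\in\PP_n}k_t(L)\le nP_{n-4t+8}$;
\item[\rm(ii)] $\card\{L\in\PP_n: f_t(L)\ge b\}\le Cn^2\lambda^n\,2^{-b}\exp(Cn\lambda^{-4t})$;
\item[\rm(iii)] $\card\{L\in\PP_n: f_t(L)\ge b,\ k_t(L)\le b/12\}\le Cn^2\lambda^{n-tb/2}\exp(Cn\lambda^{-6t})$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The left side counts links with a chosen $t$-large class, up to homeomorphism. Delete $t-2$ members of the class. By Lemma~\ref{l:twins}, this is an injection into the set of links in $\PP_{n-4t+8}$ with a chosen class.

(ii) Let $L^\circ$ be obtained from $L$ by reducing every $t$-large class to two members. By Lemma~\ref{l:twins}, it is prime and its classes correspond to those of $L$. For a class $\alpha$, let $q(\alpha)$ be its size in $L$ if this is at least $t$, and $0$ otherwise. Then $L^\circ$ and $q$ determine $L$, and
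\begin{equation}\label{eq:reduce}
\crn(L^\circ)+\sum_{q(\alpha)\ne0}(4q(\alpha)-8)\le n.
\end{equation}
Therefore the number in (ii) is at most
$$
2^{-b}\sum_{L^\circ\in\PP_n}\lambda^{n-\crn(L^\circ)}\Bigl(1+\sum_{r\ge t}2^{r/t}\lambda^{8-4r}\Bigr)^n.
$$
The inner sum is $O(\lambda^{-4t})$. Also $\sum_{L^\circ\in\PP_n}\lambda^{-\crn(L^\circ)}\le Cn^2$ by Proposition~\ref{p:growth}. This gives (ii).

(iii) Fix $L^\circ$, and let $\Gamma$ be the group of permutations of its classes induced by homeomorphisms. The link $L$ depends only on the $\Gamma$-orbit of $q$. Every homeomorphism of $(S^3,L)$ preserves $L^\circ$ after some exchanges of twins, and so induces an element of the stabilizer $\Gamma_q$.

Let $L$ be counted in (iii). Then $\Gamma_q$ has at most $b/12$ orbits on the support of $q$. By Burnside's lemma, at least half of the elements $h\in\Gamma_q$ fix at most $b/6$ points of this support. Call such pairs $(q,h)$ \emph{admissible}. Each relevant orbit supplies at least $|\Gamma|/2$ admissible pairs. So the number of links $L$ over $L^\circ$ is at most
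$$
2\max_{h\in\Gamma}\card\{q:(q,h)\text{ is admissible}\}.
$$

For an admissible pair, let $\varphi\le b/6$ be the number of fixed points of $h$ in the support of $q$. From \eqref{eq:reduce} and $\sum q(\alpha)\ge tb$ we obtain
$$
1\le\lambda^{n-\crn(L^\circ)-tb/2}\cdot\lambda^{-3t\varphi}\prod_{q(\alpha)\ne0}\lambda^{8-3q(\alpha)}.
$$
Sum the right side over all functions $q$ that are constant on the cycles of $h$. The sum factors over the cycles. Put $Y=\sum_{r\ge t}\lambda^{8-3r}$, so that $Y\le2\lambda^{8-3t}<1$. A fixed point contributes the factor $1+\lambda^{-3t}Y$, and a longer cycle contributes at most $1+Y^2$. Both factors are $1+O(\lambda^{-6t})$, and there are at most $n$ cycles. Summing over $L^\circ$ as in (ii) finishes the proof.
\end{proof}

Now fix a large $N$, and take $t$ and $\eta$ as in Claim~\ref{c:abundant}. For $n\ge N$, that claim shows that at most $\lambda^n(2/e)^{\eta n}$ links in $\PP_n$ have $f_t(L)<\eta n$. Apply Lemma~\ref{l:count}(iii) with $b=\eta n$. Since $\lambda^{-6t}\le N^{-0.15}$ is much smaller than $\eta$, at most $Cn^2\lambda^ne^{-\eta n}$ of the other links have $k_t(L)\le\eta n/12$. Together with the lower bound in Proposition~\ref{p:growth}, this proves Proposition~\ref{p:rich} with $\delta=\eta/12$.

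\section{Proof of Proposition~\ref{p:ratio}}\label{s:ratio}

Adding a parallel ring costs at most four crossings, and deleting one saves at least four. Because these two numbers agree, we can compare nearby values of $P_n$ with only a bounded loss.

Let $n$ be large and $t_1\le t\le\frac1{16}\log_\lambda n$, where $t_1$ is a large absolute constant. Put $j=\lfloor c_2n\lambda^{-4t}\rfloor$, where $c_2$ is a small absolute constant chosen before $t_1$. Then $j\ge cn^{3/4}$, so Proposition~\ref{p:growth} gives
\begin{equation}\label{eq:negl}
n^3\lambda^ne^{-j}=o(P_n)
\end{equation}
uniformly in $t$.

Let $M$ count the rich links $L\in\PP_n$ with $f_t(L)<j$. Prepare $j$ sites of such a link, using $t$ parallel rings at each site in place of one. The result is prime and has at most $n+j(4t+a)$ crossings. It has at most $3j$ classes that are $t$-large, since each of them contains a ring, or contains a clone, or consists of mutual twins of $L$.

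Given the classes that contain the rings, linking numbers identify the sites and their clones. As in Claim~\ref{c:abundant}, we can delete $t$ members of each of these classes. Deleting the clones then recovers $L$ and the chosen sites. Hence
$$
M\Bigl(\frac{\delta n}{2j}\Bigr)^j\le8^jP_{n+j(4t+a)}\le Cn\lambda^n(C\lambda^{4t})^j,
$$
and $M\le Cn\lambda^ne^{-j}$ if $c_2$ is small. If $t_1$ is large, the bound in Lemma~\ref{l:count}(iii) with $b=j$ is at most $Cn^2\lambda^ne^{-j}$. By \eqref{eq:negl} and Proposition~\ref{p:rich}, at least half of the links in $\PP_n$ therefore have $k_t(L)>j/12$. Lemma~\ref{l:count}(i) now gives
\begin{equation}\label{eq:up}
P_n\le C\lambda^{4t}P_{n-4t+8}.
\end{equation}

For the opposite inequality, perform the same construction at a single site of any rich link, and put $n'=n+4t+a$. The new link and the class of its rings determine the old link and the site. So
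$$
\frac{\delta n}2\cdot\frac{P_n}2\le\sum_{L\in\PP_{n'}}k_t(L)\le\sum_{L\in\PP_{n'}}f_t(L).
$$
Apply Lemma~\ref{l:count}(ii) with $b$ a large constant multiple of $n\lambda^{-4t}$. It shows that at most $Cn^2\lambda^{n'}e^{-j}$ links in $\PP_{n'}$ have $f_t(L)\ge b$. As in \eqref{eq:negl}, they contribute $o(P_{n'})$ to the last sum. That sum is therefore at most $Cn\lambda^{-4t}P_{n'}$, and
\begin{equation}\label{eq:down}
P_{n+4t+a}\ge c\lambda^{4t}P_n.
\end{equation}

Since $P_n$ is nondecreasing, \eqref{eq:up} and \eqref{eq:down} give the proposition for large $n$ and $m\le\frac15\log_\lambda n$. A bounded number of such steps covers $m\le3\log_\lambda n$. The remaining values of $n$ are absorbed into the constants.

\section{Proofs of Theorem~\ref{T2} and Corollary~\ref{Cor}}\label{s:sharp}

\subsection{Proof of assertion (i) of Theorem~\ref{T2}}

The pair $(S^3,J_t)$ is the union of two tight solid tori, so $J_t$ is prime. After $K_t$ is doubled, the linking numbers force at least $4(t+2)$ crossings, and the standard diagram attains this number. So $\omega=4t+8$.

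In any satellite of $(J_t,K_t)$, the $t$ twins of $K_t$ remain mutual twins. By Lemma~\ref{l:count}(i),
$$
S_n(J_t,K_t)\le nP_{n-4t+8}.
$$
If $\omega\le2\log_\lambda n$, Proposition~\ref{p:ratio} turns this into \eqref{eq:sharp1}.

Let $\mathcal N$ be the set of prime links that are not satellites of $(J_t,K_t)$, and let $\lambda_0=\limsup_n\card(\mathcal N\cap\PP_n)^{1/n}$. The links $L^\circ$ in \eqref{eq:reduce} have no $t$-large class, so they belong to $\mathcal N$. For $1<\mu<\lambda$, inequality \eqref{eq:reduce} gives
$$
P_n\le\mu^n\sum_{L^\circ\in\mathcal N}\Bigl(\mu^{-1}\Bigl(1+\sum_{r\ge t}\mu^{8-4r}\Bigr)\Bigr)^{\crn(L^\circ)}.
$$
The series must diverge, so $\lambda_0(1+\sum_{r\ge t}\mu^{8-4r})\ge\mu$. Letting $\mu$ tend to $\lambda$, we obtain $\lambda_0\ge\lambda\exp(-C\lambda^{-\omega})$. This is \eqref{eq:sharp2}.

\subsection{Proof of assertion (ii) of Theorem~\ref{T2}}

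Let $I$ be the given link. In a minimal diagram, add a small ring around adjacent strands of two different components. Replace the ring with two parallel copies $K$ and $A$ that form a Hopf link, and add a clone $A'$ of $A$. The resulting link $J$ is prime by Lemma~\ref{l:prime}, and $\crn(I)\le\omega(J,K)\le\crn(I)+C$.

Let $L\in\PP_n$ be a satellite of $(J,K)$, and let $V$ be the neighborhood of $K$ used to form it. The pair $(V,V\cap L)$ is locally trivial because $L$ is prime. If a meridional disk meets $L$ once, then $V\cap L$ is the core of $V$ and $L=J$. Otherwise the pair is tight. The complement of $V$ is a solid torus with parallel cores $A$ and $A'$, so in this case $L\sm I$ is prime. It has at most $n-\crn(I)$ crossings.

Given $L\sm I$ and its component $A$, delete a twin of $A$ and take the exterior of $A$. This recovers $(V,V\cap L)$ with its meridian and longitude up to sign, and hence $L$ up to four possibilities. So
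$$
S_n(J,K)\le1+4nP_{n-\crn(I)},
$$
and \eqref{eq:sharp1} follows from Proposition~\ref{p:ratio}.

\subsection{Proof of Corollary~\ref{Cor}}

Let $m=\lceil\log_\lambda n-2\log_\lambda\log n\rceil$. There are at most $C^m=n^{O(1)}$ companions of weight at most $m$. For each of them, Theorem~\ref{T1} bounds the proportion of non-satellites in $\PP_n$ by $2\exp(-c\log^2n)$. So almost every $L$ has $m(L)\ge m$.

Next, choose $t$ so that $4t+8$ is within $4$ of $\log_\lambda n+\log_\lambda\log n$. By \eqref{eq:sharp1}, the proportion of satellites of $(J_t,K_t)$ is $O(1/\log n)$. This gives the upper bound on $m(L)$. The assertion about knots follows from $4\log\lambda<10$.

\end{document}
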